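\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,array}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\muu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sy}{Sym}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{case}[theorem]{}
\numberwithin{equation}{theorem}

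\title[Semisimple subgroups of the Cremona group]{$G$-Fano threefolds and semisimple subgroups of the space Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete the classification, modulo the solvable radical, of finite groups acting on rationally connected threefolds. Apart from almost simple groups, exactly nine non-trivial quotients occur. We also find all terminal $G$-Fano threefolds, Gorenstein or not, for these nine groups.
\end{abstract}

\maketitle

\section{Introduction.}

\begin{case}
Let $G$ be a finite group acting faithfully on a complex Fano threefold $X$ with terminal singularities. One calls $X$ a \emph{$G\QQ$-Fano threefold} if $\rk\Cl(X)^G=1$, and a \emph{$G$-Fano threefold} if it is also Gorenstein. These varieties were studied in \cite{GF1}, \cite{GF2} with a view to the finite subgroups of the Cremona group $\Cr_3(\CC)$ and, more generally, to finite groups acting on rationally connected threefolds.

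Prokhorov \cite{Simple} proved that the non-abelian simple groups admitting such an action are
\begin{equation}\label{simple}
\Alt_5,\ \Alt_6,\ \Alt_7,\ \PSL_2(7),\ \SL_2(8),\ \PSL_2(11),\ \PSp_4(3).
\end{equation}
Quasi-simple groups were treated by Blanc, Cheltsov, Duncan and Prokhorov \cite{BCDP}, almost simple groups by Fuentes \cite{Fuentes}, and abelian groups by Loginov \cite{Loginov}.

A finite group is \emph{semisimple} if it has no non-trivial solvable normal subgroups. Its socle is then a product of non-abelian simple groups, and the group embeds into the automorphism group of the socle. The almost simple groups are those with one factor. We deal with all the others.
\end{case}

\begin{theorem}\label{main}
Let $G$ be a semisimple group whose socle has at least two simple factors. Then $G$ acts faithfully on a rationally connected threefold if and only if it appears in the table below. All these groups embed into $\Cr_3(\CC)$. In the last six cases, every such action is equivariantly birational to an action on one of the indicated varieties.
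\end{theorem}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clrp{170pt}}
\hline
No. & $G$ & $|G|$ & Model\\
\hline
1 & $\Alt_5\times\Alt_5$ & 3600 & \\
2 & $\Alt_5\wr\Sym_2$ & 7200 & \\
3 & $\Alt_5\times\PSL_2(7)$ & 10080 & \\
4 & $\Alt_5\times\Sym_5$ & 7200 & $\PP^1\times F$, where $F$ is a quadric, the quintic del Pezzo surface, or the Clebsch cubic\\
5 & $\Alt_5\times\Alt_6$ & 21600 & $\PP^1\times\PP^2$\\
6 & $\Alt_5\times\Alt_5\times\Alt_5$ & 216000 & $(\PP^1)^3$\\
7 & $\Alt_5\times(\Alt_5\wr\Sym_2)$ & 432000 & $(\PP^1)^3$\\
8 & $\Alt_5\wr\muu_3$ & 648000 & $(\PP^1)^3$\\
9 & $\Alt_5\wr\Sym_3$ & 1296000 & $(\PP^1)^3$\\
\hline
\end{tabular}
\end{center}

\medskip
If $G$ acts faithfully on $X$ and $R$ is its solvable radical, then $G/R$ acts faithfully on $X/R$. Thus the theorem applies to every finite group, as follows.

\begin{corollary}
Let $G$ be any finite group acting faithfully on a rationally connected threefold, and let $R$ be its solvable radical. Then $G/R$ is trivial, almost simple, or one of the nine groups above. In particular, if $G$ has more than one non-abelian composition factor, then these factors are
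\[
(\Alt_5,\Alt_5),\quad(\Alt_5,\Alt_6),\quad(\Alt_5,\PSL_2(7)),\quad\text{or}\quad(\Alt_5,\Alt_5,\Alt_5).
\]
\end{corollary}

We do not determine the possible radicals $R$, so this falls short of a full list of finite subgroups of $\Cr_3(\CC)$. The main step is the following geometric statement.

\begin{theorem}\label{fano}
Let $G$ be a semisimple group whose socle has at least two simple factors, and let $X$ be a $G\QQ$-Fano threefold. Then either
\begin{enumerate}
\item $X\simeq\PP^3$ and $G\simeq\Alt_5\times\Alt_5$ or $\Alt_5\wr\Sym_2$, or
\item $X\simeq(\PP^1)^3$ and $G\simeq\Alt_5\wr\muu_3$ or $\Alt_5\wr\Sym_3$.
\end{enumerate}
\end{theorem}

Sect.~\ref{s-ex} contains examples and Sect.~\ref{s-socle} is preparatory. In Sect.~\ref{s-fib} we deduce Theorem~\ref{main} from Theorem~\ref{fano}, which is proved in Sections \ref{s-div}--\ref{s-nongor}. The use of invariant log canonical centers and of orbits of singular points goes back to \cite{Simple} and \cite{BCDP}. For Gorenstein threefolds of Picard number greater than one we rely on \cite{GF2}.

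\par\smallskip\noindent
\textbf{Notation.}
The ground field is $\CC$. Throughout, $G$ is semisimple with socle
\[
\Gamma=S_1\times\dots\times S_r,\qquad r\ge2,
\]
where the $S_i$ belong to the list \eqref{simple}. We write $U_1$, $U_2$ for faithful two-dimensional representations of two copies of $\SL_2(5)$.

\section{Examples and remarks}\label{s-ex}

\begin{case}\textbf{Surfaces.}\label{surfaces}
By \cite{DI}, \cite{Ts}, the non-trivial semisimple subgroups of $\Cr_2(\CC)$ are
\begin{equation}\label{plane}
\Alt_5,\quad\Sym_5,\quad\Alt_6,\quad\PSL_2(7),\quad\Alt_5\times\Alt_5,\quad\Alt_5\wr\Sym_2.
\end{equation}
Suppose that such a group $N$ acts faithfully on a smooth rational surface $F$ which is del Pezzo or $N$-minimal.
\begin{itemize}
\item If $N=\Alt_6$, then $F=\PP^2$.
\item If $N=\Sym_5$, then $F$ is one of the three surfaces in No.~4.
\item If $N\supset\Alt_5\times\Alt_5$, then $F=\PP^1\times\PP^1$ with the product action of $\Alt_5\times\Alt_5$.
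\end{itemize}
In these three cases the centralizer of $N$ in $\Aut(F)$ is trivial.

The products $\PP^1\times F$ give embeddings $\Alt_5\times N\subset\Cr_3(\CC)$ for all $N$ in \eqref{plane}. The remaining groups of the table lie in $\Alt_5\wr\Sym_3\subset\Aut((\PP^1)^3)$. This proves the existence part of Theorem~\ref{main}.
\end{case}

\begin{case}\textbf{Example.}\label{P3}
The group $\Alt_5\times\Alt_5$ acts on $\PP^3=\PP(U_1\otimes U_2)$. Let $Q$ be the determinant form. Cauchy's formula shows that $Q$ and $Q^2$ are, up to scalars, the only invariants of degrees $2$ and $4$, and that
\[
\Sy^3(U_1\otimes U_2)=(\Sy^3U_1\otimes\Sy^3U_2)\ \oplus\ Q\cdot(U_1\otimes U_2)
\]
with both summands irreducible. The normalizer of $\Alt_5\times\Alt_5$ in $\PGL_4(\CC)$ preserves the quadric $Q=0$. Hence it equals $\Alt_5\wr\Sym_2$.
\end{case}

\begin{case}\textbf{Remark.}
Semisimplicity cannot be dropped from Theorem~\ref{fano}. The central product of two copies of $\SL_2(5)$ acts faithfully on the smooth quadric $x_0^2=Q$ in $\PP^4$.
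\end{case}

\section{Action of the socle.}\label{s-socle}

A non-trivial linear representation of $S_i$ has dimension at least $3$. Equality holds only for $\Alt_5$ and $\PSL_2(7)$. These three-dimensional representations have no invariants of degree $1$ or $3$, and all their orbits in $\PP^2$ have length at least $6$. It follows that a faithful linear representation of $\Gamma$ has dimension at least $6$.

\begin{lemma}\label{proj}
If $\Gamma\subset\PGL_n(\CC)$ with $n\le5$, then $n=4$ and the action is as in~\ref{P3}.
\end{lemma}

\begin{proof}
Lift the action to the product of the universal central extensions $\tilde S_i$. Their centers act by scalars. One of the centers, say that of $\tilde S_1$, acts non-trivially, because $n<6$. So $\tilde S_1$ acts non-trivially on every irreducible summand. A summand on which $\tilde S_2$ also acts non-trivially is a tensor product of dimension at most $5$, hence is $U_1\otimes U_2$. There is no room for another summand, and so $r=2$.
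\end{proof}

\begin{lemma}\label{orbits}
Let $\Gamma$ act faithfully on a threefold $X$ with terminal singularities.
\begin{enumerate}
\item The fixed locus of each $S_i$ is finite.
\item Suppose that the $\Gamma$-orbit of $P\in X$ has length at most $24$, or at most $26$ if $P$ is a Gorenstein point. Then $r=2$ and, up to renumbering, the stabilizer of $P$ is $S_1\times A$ with $A\subset S_2$ abelian.
\item Every $\Gamma$-orbit has length at least $12$. If the length is at most $16$, then $S_2\simeq\Alt_5$ and $A\simeq\muu_5$ or $\muu_2\times\muu_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The singularities of $X$ are isolated, and $S_i$ has no faithful representation on a normal space of dimension at most $2$. This gives (1).

Let $H$ be the stabilizer in (2). Suppose that $H$ contains no $S_i$. If $H$ projects onto some $S_i$, then $H\cap S_i$ is normal in $S_i$, hence trivial, and the orbit has length at least $60$. So all the projections are proper subgroups, and $[\Gamma:H]\ge5^r$. The only possibility is that $P$ is Gorenstein and $H=\Alt_4\times\Alt_4$. This group has no faithful representation of dimension at most $4$, while $\dim T_{P,X}\le4$, a contradiction.

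Thus $H=S_1\times A$ with $A\subset S_2\times\dots\times S_r$. Let $m$ be the index of $P$. Construct the index-one cover using an $H$-semi-invariant local generator of $\OOO_X(mK_X)$. A central extension of $H$ by $\muu_m$ acts faithfully on the tangent space $T$ of the cover, and $\dim T\le4$. The perfect group $S_1$ fixes the generator, so it lifts to this extension. The lift is unique, hence normal, and it commutes with the preimage of $A$.

As an $S_1$-module, $T$ is the sum of a non-trivial irreducible module and at most one trivial line. So the centralizer of $S_1$ in $\GL(T)$ is abelian, and so is $A$. An abelian subgroup of a group in \eqref{simple} has index at least $12$, and the index is at most $16$ only in the two cases named in (3). This proves (2) and (3).
\end{proof}

\section{Conic bundles and del Pezzo fibrations.}\label{s-fib}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{fano}]
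By the equivariant minimal model program we may assume that $G$ acts on a $G$-Mori fiber space $X\to Z$. If $Z$ is a point, apply Theorem~\ref{fano}. Otherwise $Z$ is $\PP^1$ or a rational surface. Let $N$ be the kernel of the action on $Z$. It is normal in $G$, hence semisimple, and it acts faithfully on the geometric generic fiber $X_{\bar\eta}$.

We use the following observation. Suppose that $X_{\bar\eta}$, with its $N$-action, comes by base change from a complex $N$-variety $F$ which is $\PP^1$ or a del Pezzo surface. Suppose also that the centralizer of $N$ in $\Aut(F)$ is trivial. Then the $N$-equivariant isomorphism $X_{\bar\eta}\simeq F_{\bar\eta}$ is unique, so it descends to $\CC(Z)$. Thus $X$ is birational to $F\times Z$. The normalizer of $N$ in $\Aut(F)$ is finite, so each element of $G$ acts on $F$ by a constant element of this normalizer. In particular, the centralizer of $N$ in $G$ acts trivially on $F$.

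The observation applies to $\Alt_5$ acting on $\PP^1$ and to the three cases listed in~\ref{surfaces}, since these actions have no moduli.

Let $Z$ be a surface. Then $N$ is trivial or $\Alt_5$. If $N$ is trivial, then $G\subset\Cr_2(\CC)$ and we get No.~1 or 2. If $N=\Alt_5$, then $G$ acts on $N$ by inner automorphisms, because $\Alt_5$ is its own normalizer in $\PGL_2(\CC)$. Hence $G=\Alt_5\times N'$, where $N'$ acts faithfully on $Z$ and so belongs to \eqref{plane}. Moreover, $X$ is equivariantly birational to $\PP^1\times Z$. Replacing $Z$ by a minimal model, we get the models in the table.

Let $Z=\PP^1$. If $\Gamma\subset N$, then $\Gamma=\Alt_5\times\Alt_5$ and $F=\PP^1\times\PP^1$. By the observation, the subgroup $G\subset\Aut(\Gamma)$ lies in $\Alt_5\wr\Sym_2$, and we get No.~1 or 2. Otherwise exactly one $S_i$ acts non-trivially on $Z$. This factor is normal in $G$, isomorphic to $\Alt_5$, and maps onto $G/N$. So $G=\Alt_5\times N$ with $N$ in \eqref{plane}. Unless $N$ is $\Alt_5$ or $\PSL_2(7)$, the observation gives the model $\PP^1\times F$.
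\end{proof}

\section{Invariant divisors}\label{s-div}

\begin{case}\textbf{Assumption.}
For the rest of the paper, $X$ is a $G\QQ$-Fano threefold other than $\PP^3$. We recall that
\begin{gather}
24=-K_X\cdot c_2(X)+\sum\Bigl(r_j-\frac1{r_j}\Bigr),\qquad -K_X\cdot c_2(X)\ge0,\label{c2}\\
h^0(X,-K_X)=\frac12(-K_X)^3+3-\sum\frac{b_j(r_j-b_j)}{2r_j},\label{RR}
\end{gather}
where the sums run over the points $\frac1{r_j}(1,-1,b_j)$ of the basket of $X$; see \cite{Reid}, \cite{KMMT}.
\end{case}

\begin{lemma}\label{lc}
For every $G$-invariant effective $\QQ$-divisor $\Delta\equiv-K_X$, the pair $(X,\Delta)$ is log canonical. The same holds for $(X,\frac1m\MMM)$, where $\MMM\subset|-mK_X|$ is a non-empty $G$-invariant linear system.
\end{lemma}

\begin{proof}
The second assertion follows from the first by averaging a general member over $G$.

Suppose that the log canonical threshold $c$ of $\Delta$ is less than $1$. By connectedness and subadjunction, in the equivariant form \cite[Lemmas 2.2, 2.5]{PS16}, the pair $(X,c\Delta)$ has a $G$-invariant minimal log canonical center $D$, which is of Fano type. By Lemma~\ref{orbits}, $D$ is not a point and $\Gamma$ acts on it faithfully. So $D\not\simeq\PP^1$, and $D$ is a surface. Then $(X,D)$ is purely log terminal and $D\equiv-\lambda K_X$ with $0<\lambda<1$. Thus $D$ is a log del Pezzo surface.

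The minimal resolution $\tilde D$ has big anticanonical class. By~\ref{surfaces} it admits a $\Gamma$-equivariant birational morphism to $\PP^1\times\PP^1$. If this is not an isomorphism, it factors through the blowup $D'$ of an orbit $O_1\times O_2$, where $a=|O_1|$ and $b=|O_2|$ are at least $12$. Let $E$ be the exceptional divisor. The class $L=(a,b)-E$ on $D'$ is base point free, and
\[
-K_{D'}\cdot L=2a+2b-ab<0.
\]
This contradicts bigness. Hence $D\simeq\PP^1\times\PP^1$.

The divisor $D$ is Cartier. Indeed, its local index-one cover at $P\in D$ is \'etale outside $P$, and the preimage of $D$ is normal. Since the punctured germ of $D$ at $P$ is simply connected, the cover is trivial. So $X$ is smooth along $D$.

Write $\OOO_D(D)=\OOO(m,m)$ with $m\ge1$. Then $-K_X\equiv\frac{m+2}mD$ and $c_2(X)\cdot D=4+4m$. Therefore
\[
-K_X\cdot c_2(X)=\frac{4(m+1)(m+2)}m .
\]
By \eqref{c2} we have $m\le2$ and $X$ is Gorenstein. If $m=1$, then $X$ is a quadric in $\PP^4$, contrary to Lemma~\ref{proj}. If $m=2$, then $(-K_X)^3=64$. A smoothing of $X$ \cite{Nam} is then $\PP^3$, so $X$ has Fano index $4$ and $X\simeq\PP^3$. This was excluded.
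\end{proof}

\begin{lemma}\label{noinv}
$H^0(X,-K_X)^\Gamma=0$.
\end{lemma}

\begin{proof}
Otherwise this space defines a $G$-invariant linear system. A general member $D$ is $\Gamma$-invariant, and $(X,D)$ is log canonical by Lemma~\ref{lc}.

If the pair is purely log terminal, then $D$ is a K3 surface with Du Val singularities. The perfect group $\Gamma$ acts on it faithfully and symplectically. By \cite{Mukai} we get $|\Gamma|\le960$, which is false.

Otherwise take a $\Gamma$-equivariant dlt modification. Its dual complex is connected, because $D$ is ample, and has dimension $1$ or $2$. By \cite{KX} it is a compact manifold, possibly with boundary, and in dimension $2$ its first Betti number is zero. So it is an interval, a circle, a disc, a sphere or a real projective plane. A finite group acting faithfully on any of these embeds into $\mathrm O_3(\mathbb R)$. Hence some $S_i$ acts trivially on the complex, that is, it preserves every stratum.

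If there is a zero-dimensional stratum, then $S_i$ acts diagonally on the tangent space there, which is impossible. If not, a minimal stratum is an elliptic curve, or a $\PP^1$ whose different is supported at three or four points. Then $S_i$ fixes this curve pointwise and acts faithfully on its two-dimensional normal space at a general point. This is again impossible.
\end{proof}

\section{Gorenstein case}\label{s-gor}

Here we assume that $X$ is Gorenstein. By \cite{Nam} it has a smoothing, which has the same Picard number, Fano index and degree (see \cite[\S6]{GF2}).

\begin{proposition}\label{high}
If $\rho(X)>1$, then $(X,G)$ is as in Theorem~\ref{fano}\textup{(2)}.
\end{proposition}

\begin{proof}
By \cite[Theorems 1.2 and 6.5]{GF2} we have $\rho(X)\le4$, and $X$ is one of the following:
\begin{itemize}
\item[(a)] a divisor of bidegree $(1,1)$ or $(2,2)$ in $\PP^2\times\PP^2$, a double cover of the former, or an intersection of divisors of tridegrees $(0,1,1)$, $(1,0,1)$, $(1,1,0)$ in $(\PP^2)^3$;
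\item[(b)] an intersection of three divisors of bidegree $(1,1)$ in $\PP^3\times\PP^3$;
\item[(c)] a blowup of a quadric in $\PP^4$;
\item[(d)] a double cover of $(\PP^1)^3$ branched in tridegree $(2,2,2)$, or a divisor of multidegree $(1,1,1,1)$ in $(\PP^1)^4$;
\item[(e)] $(\PP^1)^3$.
\end{itemize}
Finite subgroups of $\GL_3(\QQ)$ are solvable, so $\Gamma$ acts trivially on $\Pic(X)$. Hence all the projections to projective spaces above are $\Gamma$-equivariant. By Lemma~\ref{proj}, case (c) is impossible, and at most one $S_i$ acts non-trivially on any given $\PP^1$ or $\PP^2$.

In case (a), choose two planes on which $S_1$ and $S_2$, respectively, act non-trivially. The image of $X$ in their product is an irreducible invariant divisor of bidegree $(1,1)$ or $(2,2)$. On each plane there is no invariant line and at most one invariant conic. So the equation of the divisor is a product, a contradiction.

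In case (b), both projections to $\PP^3$ are birational, so $\Gamma$ acts as in~\ref{P3}. The induced map $\PP^3\dashrightarrow\PP^3$ is given by an invariant four-dimensional space of cubics with no common factor. By~\ref{P3} there is no such space.

In case (d), note that $\SL_2(5)$ has no invariant binary forms of degree $1$ or $2$. So each $S_i$ acts non-trivially on at least two of the lines. Hence there are four lines and $r=2$. The invariant form of multidegree $(1,1,1,1)$ is then a product of two bilinear forms, a contradiction.

In case (e), $G$ permutes the three lines transitively. Since $r\ge2$, it follows that $\Gamma=\Alt_5^3$. The normalizer of this group is $\Alt_5\wr\Sym_3$, and the assertion follows.
\end{proof}

It remains to exclude $\rho(X)=1$.

\begin{case}\textbf{Fano index greater than one.}
Quadrics are excluded by Lemma~\ref{proj}. So $X$ is a del Pezzo threefold of degree $d\le5$.

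If $d=1$, the base point of $|-\frac12K_X|$ is fixed by $\Gamma$, contrary to Lemma~\ref{orbits}. If $d=2$, then $X$ is a double cover of $\PP^3$ branched in a reduced invariant quartic, contrary to Lemma~\ref{proj} and~\ref{P3}. The case $d=3$ contradicts Lemma~\ref{proj}. If $d=5$, then $X$ is smooth \cite{GF1} and $\Aut(X)=\PGL_2(\CC)$, which does not contain $\Gamma$.

Let $d=4$, so $X$ is the base locus of a pencil of quadrics in $\PP^5$. Since $X$ has isolated hypersurface singularities, a general quadric in the pencil is smooth. There are between one and six singular members, so $\Gamma$ acts trivially on the pencil. Thus $\Gamma\subset\mathrm{PSO}_6(\CC)\simeq\PGL_4(\CC)$. By Lemma~\ref{proj}, the six-dimensional representation is
\[
\textstyle\bigwedge^2(U_1\otimes U_2)=\Sy^2U_1\oplus\Sy^2U_2.
\]
The pencil is spanned by the invariant quadratic forms on the two summands. Then $X$ is singular along two conics, a contradiction.
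\end{case}

\begin{case}\textbf{Fano index one.}
Here $h^0(X,-K_X)=g+2$, where $2\le g\le12$ and $g\ne11$. The system $|-K_X|$ is base point free and defines a morphism of degree at most $2$. It is an embedding for $g\ge4$, and the image is an intersection of quadrics for $g\ge5$ (see \cite[\S6]{PS17}). So $\Gamma$ acts faithfully on $H^0(X,-K_X)$, and therefore $g\ge4$.

If $g=4$, then $r=2$ and $H^0(X,-K_X)$ is the sum of three-dimensional representations of $S_1$ and $S_2$. The threefold $X$ is cut out by a quadric and a cubic, and the cubic can be chosen $\Gamma$-invariant. There are no such cubics. Hence $g\ge5$.

Put $\Gamma'=S_2\times\dots\times S_r$. By Lemma~\ref{noinv} we have
\[
H^0(X,-K_X)=V_1\oplus V_2\oplus W,
\]
where $V_1$ is the space of $\Gamma'$-invariants, $V_2$ is the space of $S_1$-invariants, and both groups act non-trivially on every irreducible summand of $W$.
\end{case}

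\begin{lemma}
$W\ne0$.
\end{lemma}

\begin{proof}
Suppose that $W=0$. Then $V_1,V_2\ne0$. Let $\iota$ act as $1$ on $V_1$ and as $-1$ on $V_2$. The $\Gamma$-modules $V_1\otimes V_2$ and $\Sy^2V_1\oplus\Sy^2V_2$ have no common irreducible summands. So the space of quadrics through $X$ is $\iota$-invariant, and $\iota$ is an involution of $X$ commuting with $\Gamma$. Each fixed point of $\iota$ is fixed by $S_1$ or by $\Gamma'$. By Lemma~\ref{orbits} there are finitely many of them.

Apply the Lefschetz formula \cite{BFQ} to $\iota$ and $\OOO_X$. It says that the local contributions of the fixed points add up to $1$. A smooth fixed point contributes $1/8$. A singular fixed point $P$ is a hypersurface double point, and $\dim T_{P,X}^{\iota}\le1$ because $P$ is an isolated fixed point. There are two cases.
\begin{itemize}
\item If $\dim T_{P,X}^{\iota}=1$, the three anti-invariant coordinates form a regular sequence. The contribution is $k/8$, where $k$ is the length of the quotient by this sequence.
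\item If $T_{P,X}^{\iota}=0$, the local equation is invariant, since it has a quadratic term. The contribution is $(1-1)/2^4=0$.
\end{itemize}
Thus the points with non-zero contribution form a non-empty $\Gamma$-invariant set of at most $8$ elements. This contradicts Lemma~\ref{orbits}.
\end{proof}

\begin{case}
An irreducible summand of $W$ has dimension $9$ or $12$, and all other summands of $H^0(X,-K_X)$ have dimension at least $3$. Hence $g=7$, $10$ or $12$.

We claim that $X$ is smooth. A $G$-Fano threefold of genus $12$ has at most one singular point \cite{V22}, so for $g=12$ this follows from Lemma~\ref{orbits}. Let $g=7$ or $10$. By \cite[Theorem 13]{Nam}, the number of singular points is at most $19+h^{1,2}\le26$, where $h^{1,2}$ refers to a smoothing. Suppose that there is one. By Lemma~\ref{orbits} we have $r=2$, and one of the factors, say $S_1$, fixes at least $12$ points of $X$. The fixed locus of $S_1$ is the intersection of $X$ with the linear space $\PP(V_2^\vee)$, and $\dim V_2\le3$. This intersection is finite and cut out by quadrics, so it has at most $4$ points. The claim follows.

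By \cite[Theorem 1.1.1 and \S4.3]{KPS}, the group $\Aut(X)$ acts faithfully on a curve of genus $7$, on an abelian surface, or on $\PP^2$, for $g=7$, $10$, $12$ respectively. The first case gives $|\Gamma|\le504$ by the Hurwitz bound. The second gives $\Gamma\subset\GL_2(\CC)$, and the third gives $\Gamma\subset\PGL_3(\CC)$. All three are impossible. This proves Theorem~\ref{fano} for Gorenstein $X$.
\end{case}

\section{Non-Gorenstein case}\label{s-nongor}

Assume that $X$ is not Gorenstein. We derive a contradiction.

\begin{lemma}\label{twelve}
Up to renumbering, $\Gamma=S_1\times S_2$ with $S_2\simeq\Alt_5$. The non-Gorenstein locus of $X$ consists of $12$ points of type $\frac12(1,1,1)$. At each of them the stabilizer in $\Gamma$ is $S_1\times\muu_5$. On the cover $\CC^3$, the group $S_1$ acts irreducibly and $\muu_5$ acts faithfully by scalars. Both $S_1$ and $S_2$ are normal in $G$.
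\end{lemma}

\begin{proof}
By \eqref{c2} there are at most $16$ non-Gorenstein points. By Lemma~\ref{orbits} they form a single $\Gamma$-orbit, of length $12$ or $15$. Each point contributes at most $2$ to the sum in \eqref{c2}, so it is of type $\frac12(1,1,1)$. Then $S_1$ acts irreducibly on $\CC^3$. The preimage of $A$ commutes with $S_1$, so it consists of scalars. Hence $A$ is cyclic, and $A=\muu_5$. Finally, $S_1$ is the kernel of the action of $\Gamma$ on the non-Gorenstein points, so $G$ cannot interchange the two factors.
\end{proof}

\begin{lemma}\label{eight}
$1\le h^0(X,-K_X)\le8$.
\end{lemma}

\begin{proof}
Formulas \eqref{c2} and \eqref{RR} give
\[
-K_X\cdot c_2(X)=6,\qquad h^0(X,-K_X)=\tfrac12(-K_X)^3>0.
\]
By Lemma~\ref{lc} we have $\alpha_G(X)\ge1>3/4$. Hence $X$ is K-polystable \cite{Zhuang} and admits a K\"ahler--Einstein metric \cite{LXZ}. By \cite{DGP}, the canonical extension of $T_X$ by $\OOO_X$ is semistable with respect to $-K_X$. This sheaf has rank $4$. Restrict it to a general member of $|-mK_X|$ with $m$ large and divisible; this member avoids the singular points. Bogomolov's inequality gives
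\[
3(-K_X)^3\le-8K_X\cdot c_2(X)=48.\qedhere
\]
\end{proof}

An irreducible representation of $\Gamma$ that is non-trivial on both factors has dimension at least $9$. So, by Lemma~\ref{eight}, the space $H^0(X,-K_X)^{S_i}$ is non-zero for $i=1$ or $i=2$. Let $\MMM\subset|-K_X|$ be the corresponding linear system. It is $G$-invariant, so $(X,\MMM)$ is log canonical.

Let $P$ be a non-Gorenstein point, and let $Y\to X$ be its blowup, with exceptional divisor $E\simeq\PP^2$. On the cover $\CC^3$, a section of $-K_X$ has the form $f\,\partial_1\wedge\partial_2\wedge\partial_3$, where $f$ is an odd function. Let $k$ be the order of $f$ for a general member of $\MMM$. The log discrepancy of $E$ with respect to $(X,\MMM)$ is $(3-k)/2$. Hence $k=1$ or $3$.

\begin{case}\textbf{Case $i=1$.}
The leading term of $f$ is an invariant of $S_1\subset\SL_3(\CC)$ of degree $1$ or $3$. There are no such invariants.
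\end{case}

\begin{case}\textbf{Case $i=2$.}
Invariance under the scalars $\muu_5$ gives $k\equiv3\pmod5$. So $k=3$, and all twelve non-Gorenstein points are log canonical centers of $(X,\MMM)$.

The system $\MMM$ has no fixed part. Indeed, a non-zero fixed part $B$ is $G$-invariant, so $B\equiv-\lambda K_X$ with $0<\lambda\le1$. Lemma~\ref{lc} applied to $B/\lambda$ gives $\lambda=1$. Then $\MMM=\{B\}$, contrary to Lemma~\ref{noinv}.

We claim that $P$ is an isolated point of the non-klt locus of $(X,\MMM)$. Let $D_Y\subset Y$ be the proper transform of a general member of $\MMM$. The pair $(Y,E+D_Y)$ is log canonical, so $D_Y|_E$ is a reduced plane cubic. Suppose that the non-klt locus contains a curve through $P$. Then $\MMM$ has multiplicity at least $2$ along this curve and along all its $S_1$-translates. Their proper transforms meet $E$ in at least $6$ points, and the cubic is singular at each of them. But a reduced cubic has at most $3$ singular points. This proves the claim.

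Take two general members $D_1,D_2\in\MMM$. The pair $(X,\frac12(D_1+D_2))$ is log canonical, has $\QQ$-linearly trivial log canonical class, and has the same non-klt locus as $(X,\MMM)$. So this locus has at least $12$ connected components. By \cite[Proposition 5.1]{KK}, the non-klt locus of such a pair has at most two, a contradiction.
\end{case}

Thus $X$ is Gorenstein, and Theorems~\ref{fano} and~\ref{main} are proved.

\begin{thebibliography}{99}

\bibitem{BFQ} P.~Baum, W.~Fulton, G.~Quart, \emph{Lefschetz--Riemann--Roch for singular varieties}, Acta Math. \textbf{143} (1979).

\bibitem{BCDP} J.~Blanc, I.~Cheltsov, A.~Duncan, Yu.~Prokhorov, \emph{Finite quasisimple groups acting on rationally connected threefolds}, Math. Proc. Cambridge Philos. Soc. \textbf{174} (2023).

\bibitem{DI} I.~Dolgachev, V.~Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, Progr. Math. \textbf{269} (2009).

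\bibitem{DGP} S.~Druel, H.~Guenancia, M.~P\u aun, \emph{A decomposition theorem for $\QQ$-Fano K\"ahler--Einstein varieties}, C. R. Math. \textbf{362} (2024).

\bibitem{Fuentes} S.~Fuentes, \emph{Almost simple subgroups of the space Cremona group}, arXiv:2610.31628.

\bibitem{KK} J.~Koll\'ar, S.~Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{KMMT} J.~Koll\'ar, Y.~Miyaoka, S.~Mori, H.~Takagi, \emph{Boundedness of canonical $\QQ$-Fano 3-folds}, Proc. Japan Acad. Ser. A \textbf{76} (2000).

\bibitem{KX} J.~Koll\'ar, C.~Xu, \emph{The dual complex of Calabi--Yau pairs}, Invent. Math. \textbf{205} (2016).

\bibitem{KPS} A.~Kuznetsov, Yu.~Prokhorov, C.~Shramov, \emph{Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}, Jpn. J. Math. \textbf{13} (2018).

\bibitem{LXZ} Y.~Liu, C.~Xu, Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022).

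\bibitem{Loginov} K.~Loginov, \emph{Finite abelian groups acting on rationally connected threefolds III: Classification}, arXiv:2611.28885.

\bibitem{Mukai} S.~Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. \textbf{94} (1988).

\bibitem{Nam} Y.~Namikawa, \emph{Smoothing Fano 3-folds}, J. Algebraic Geom. \textbf{6} (1997).

\bibitem{Simple} Yu.~Prokhorov, \emph{Simple finite subgroups of the Cremona group of rank 3}, J. Algebraic Geom. \textbf{21} (2012).

\bibitem{GF1} Yu.~Prokhorov, \emph{$G$-Fano threefolds, I}, Adv. Geom. \textbf{13} (2013).

\bibitem{GF2} Yu.~Prokhorov, \emph{$G$-Fano threefolds, II}, Adv. Geom. \textbf{13} (2013).

\bibitem{V22} Yu.~Prokhorov, \emph{Singular Fano threefolds of genus 12}, Sb. Math. \textbf{207} (2016).

\bibitem{PS16} Yu.~Prokhorov, C.~Shramov, \emph{Jordan property for Cremona groups}, Amer. J. Math. \textbf{138} (2016).

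\bibitem{PS17} Yu.~Prokhorov, C.~Shramov, \emph{Jordan constant for Cremona group of rank 3}, Mosc. Math. J. \textbf{17} (2017).

\bibitem{Reid} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46} (1987).

\bibitem{Ts} V.~Tsygankov, \emph{The conjugacy classes of finite nonsolvable subgroups in the plane Cremona group}, Adv. Geom. \textbf{13} (2013).

\bibitem{Zhuang} Z.~Zhuang, \emph{Equivariant K-stability and optimal destabilization}, Invent. Math. \textbf{226} (2021).

\end{thebibliography}

\end{document}
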